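\documentclass[12pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\textnormal{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\cay}{\textnormal{Cay}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Problem}

\begin{document}

\title{A Short Proof that Cayley Graphs Do Not Determine Borel Chromatic Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Weilacher's theorem that, for each $k \geq 3$, two marked groups with the same $k$-chromatic Cayley graph can have shift graphs with Borel chromatic numbers $k$ and $k+1$. The groups are chosen so that one greedy argument supplies both optimal colorings. The Baire measurable and measure versions of the theorem follow as well.
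\end{abstract}


\section{Introduction}\label{sec:intro}


A \textit{$k$-coloring} of a graph $G$ assigns one of $k$ colors to each vertex so that the two ends of every edge are colored differently. The \textit{chromatic number} $\chi(G)$ is the smallest $k$ for which this can be done. When the vertices form a standard Borel space, requiring the assignment to be Borel gives the \textit{Borel chromatic number} $\chi_B(G)$. Background on these notions can be found in \cite{KST} and \cite{KM}.

A \textit{marked group} is a group $\Gamma$ equipped with a finite symmetric generating set $S$ which omits the identity. It acts on $2^\Gamma$ by $(g \cdot x)(h) = x(g\inv h)$, and the points with trivial stabilizer form an invariant Polish subspace $F(2^\Gamma)$. Joining $x$ to $s \cdot x$ for each $s \in S$ turns this space into the \textit{shift graph}, also written $F(2^\Gamma)$. Joining $g \in \Gamma$ to $sg$ for each $s \in S$ gives the \textit{Cayley graph} $\cay(\Gamma)$. Every component of the shift graph is a copy of the Cayley graph, so the two have the same chromatic number. Kechris and Marks \cite{KM} asked about the Borel counterpart of this observation:

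\begin{prob}\label{prob:main}
Is $\chi_B(F(2^\Gamma))$ determined by the isomorphism type of the graph $\cay(\Gamma)$?
\end{prob}

Weilacher showed that it is not:

\begin{theorem}[{\cite[Theorem 1]{W20}}]\label{th:main}
For every $k \geq 3$ there are marked groups $\Gamma_k$ and $\Delta_k$ such that $\cay(\Gamma_k) \cong \cay(\Delta_k)$ and
\begin{enumerate}[label=(\roman*)]
\item both Cayley graphs and both shift graphs have chromatic number $k$, and $\chi_B(F(2^{\Gamma_k})) = k$,
\item $\chi_B(F(2^{\Delta_k})) = k+1$.
\end{enumerate}
\end{theorem}

Two proofs appear in \cite{W20}. In each, much of the work goes into the upper bounds. One colors around a sparse Borel set of markers and then interpolates across the gaps, using one procedure for $\Gamma_k$ and another for $\Delta_k$. The latter carries out a permutation of the colors one transposition at a time, with the help of the spare color.

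Our proof needs no interpolation. Its groups are extensions of $\Z$ by $\Z_k \times \Z_k \times \Z_{k+1}$, where $\Z_m = \Z/m\Z$. Each of the three coordinates colors this finite group, and any coordinate which is preserved by conjugation yields a Borel coloring of the shift graph greedily. In $\Gamma_k$ all three are preserved. In $\Delta_k$ the first two are exchanged, which rules out $k$ colors, while the third is preserved, which provides $k+1$.

Several ingredients come from earlier work. The comparison of a direct with a semi-direct product, and the lower bound by an invariant that alternates along $\Z$, are from \cite{W20}. The closest construction is in Weilacher's sequel \cite{W22}, from which we take the group $\Z_k \times \Z_k$, its coordinate swap, and the distinction between rows and columns. The marked groups there have Borel chromatic numbers $k+1$ and $2k-1$, so they do not witness Theorem \ref{th:main}. Lemma \ref{lem:rows} below is an easy instance of the rigidity of product colorings studied by Greenwell and Lov\'asz \cite{GL}. Lemma \ref{lem:greedy} extends the 3-coloring for $\Z_3 \times \Z$ in \cite[Section 2]{W20}, and its proof combines the greedy method of \cite{KST} with the familiar way of coloring a Cartesian product by adding colors. What we contribute is the factor $\Z_{k+1}$, together with a choice of generators that lets this one lemma give both upper bounds. None of the results of these papers is assumed.

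Section \ref{sec:proof} contains the proof of Theorem \ref{th:main}. Section \ref{sec:measure} deduces the measurable versions, and Section \ref{sec:remarks} compares some other features of our groups with those of \cite{W20}.


\section{A Proof of Theorem \ref{th:main}}\label{sec:proof}


\subsection{The Marked Groups}

Given $k \geq 3$, let
\begin{equation}
A = \Z_k \times \Z_k \times \Z_{k+1},
\end{equation}
and let $T \subset A$ consist of the triples with no zero coordinate. This set is symmetric, and it generates $A$ because for $m \geq 3$ each element of $\Z_m$ is a sum of two nonzero elements. In the Cayley graph $H$ of $(A,T)$, two triples are adjacent exactly when they differ in every coordinate.

Let $\theta(i,j,l) = (j,i,l)$, and let $\langle t \rangle$ be infinite cyclic. Our groups are
\begin{equation}
\Gamma_k = A \times \langle t \rangle \quad \textnormal{and} \quad \Delta_k = A \rtimes \langle t \rangle,
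\end{equation}
where $tat\inv = \theta(a)$ in $\Delta_k$. We write both multiplicatively and mark both with $T \cup \{t,t\inv\}$.

In either group $Tt^n = t^nT$, so the neighbors of $t^na$ are $t^{n \pm 1}a$ and the elements $t^nb$ with $b$ adjacent to $a$ in $H$. Hence $t^na \mapsto t^na$ is an isomorphism of the Cayley graphs. They contain the clique $\{(i,i,i) \mid 0 \leq i < k\}$ and are colored by $t^n(i,j,l) \mapsto i+n \in \Z_k$. Thus they, and the two shift graphs, have chromatic number $k$.

Call $\{i\} \times \Z_k \times \Z_{k+1}$ a \textit{row} of $A$ and $\Z_k \times \{j\} \times \Z_{k+1}$ a \textit{column}. Every row meets every column, and $\theta$ exchanges rows with columns.

\begin{lemma}\label{lem:rows}
In a $k$-coloring of $H$, each of the $k$ color classes is a row or a column.
\end{lemma}
\begin{proof}
Two distinct vertices $(i,j,l)$ and $(i,j,l')$ leave $k-1$ values unused in each coordinate. Arranging these values into $k-1$ triples gives a clique all of whose members are adjacent to both vertices. The clique takes up $k-1$ colors, so both vertices get the remaining one.

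The color of $(i,j,l)$ therefore depends only on the cell $(i,j)$ of the grid $\Z_k \times \Z_k$, and any two cells of the same color agree in a coordinate. So the cells of one color lie on a single horizontal or vertical line: given two of them on such a line, a cell off the line differs from one of the two in both coordinates. As $k$ colors cover all $k^2$ cells, each color fills its line.
\end{proof}

\subsection{Borel Chromatic Numbers}

Both upper bounds come from the next lemma.

\begin{lemma}\label{lem:greedy}
Let $\Lambda$ be $\Gamma_k$ or $\Delta_k$, and let $m \geq 3$. Suppose $\pi:A \rightarrow \Z_m$ is a homomorphism such that $0 \notin \pi(T)$ and, in $\Lambda$, $\pi(tat\inv) = \pi(a)$ for all $a \in A$. Then $\chi_B(F(2^\Lambda)) \leq m$.
\end{lemma}
\begin{proof}
Every edge either lies in an $A$-orbit or joins two \textit{neighboring} $A$-orbits $E$ and $t \cdot E$. Since the action is free and continuous, each point has a basic open neighborhood which is disjoint from its translates by the finitely many nonidentity elements of $A \cup At \cup At\inv$. This gives a countable open cover $U_0,U_1,\ldots$ of $F(2^\Lambda)$ such that distinct points of any one $U_n$ lie in distinct, non-neighboring $A$-orbits.

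We color whole $A$-orbits in stages. At stage $n$, for each still uncolored $x \in U_n$, take the least $r \in \{0,1,2\}$ which has not been assigned to $t \cdot x$ or to $t\inv \cdot x$, and put
\begin{equation}
c(a \cdot x) = \pi(a) + r \in \Z_m \quad \textnormal{for all } a \in A.
\end{equation}
Each stage is Borel, so we obtain a Borel map $c:F(2^\Lambda) \rightarrow \Z_m$ with $c(a \cdot y) = \pi(a) + c(y)$ for all $a \in A$ and all $y$. As $0 \notin \pi(T)$, edges inside an $A$-orbit are properly colored.

Of two neighboring $A$-orbits, one was colored strictly later than the other, say from the point $x$. For the appropriate $\epsilon = \pm 1$, the edges between them join $a \cdot x$ to $t^\epsilon a \cdot x = (t^\epsilon a t^{-\epsilon}) \cdot (t^\epsilon \cdot x)$, where $a \in A$. Since $\pi(t^\epsilon a t^{-\epsilon}) = \pi(a)$,
\begin{equation}
c(t^\epsilon a \cdot x) - c(a \cdot x) = c(t^\epsilon \cdot x) - c(x),
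\end{equation}
and this is nonzero by the choice of $r$.
\end{proof}

\begin{theorem}\label{th:direct}
$\chi_B(F(2^{\Gamma_k})) = k$.
\end{theorem}
\begin{proof}
The ordinary chromatic number is $k$, and Lemma \ref{lem:greedy} applies with $m = k$ and $\pi(i,j,l) = i$.
\end{proof}

For $\Delta_k$ we use two standard properties of the shift-invariant fair coin measure $\mu$ on $2^{\Delta_k}$. First, $\mu(F(2^{\Delta_k})) = 1$, since being fixed by a given $g \neq \id$ forces agreement on infinitely many disjoint pairs of coordinates. Second, $t$ is mixing, so that for every measurable $B$,
\begin{equation}\label{eq:mix}
\mu(B \cap t^n \cdot B) \rightarrow \mu(B)^2 \quad \textnormal{as } n \rightarrow \infty.
\end{equation}
Indeed, if $B$ depends on finitely many coordinates then $B$ and $t^n \cdot B$ are independent for large $n$, and such sets approximate every measurable set.

\begin{theorem}\label{th:twisted}
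$\chi_B(F(2^{\Delta_k})) = k+1$.
\end{theorem}
\begin{proof}
For the upper bound, apply Lemma \ref{lem:greedy} with $m = k+1$ and $\pi(i,j,l) = l$.

Now suppose $c:F(2^{\Delta_k}) \rightarrow \Z_k$ is a Borel coloring. For each $x$, the map $a \mapsto c(a \cdot x)$ is a $k$-coloring of $H$, so by Lemma \ref{lem:rows} the set
\begin{equation}
C_x = \{a \in A \mid c(a \cdot x) = 0\}
\end{equation}
is a row or a column. The point $a \cdot x$ is adjacent to $ta \cdot x = \theta(a) \cdot (t \cdot x)$, so $\theta(C_x)$ is disjoint from $C_{t \cdot x}$. These two sets are thus both rows or both columns, which means that exactly one of $C_x$ and $C_{t \cdot x}$ is a row.

Hence $t$ exchanges the Borel set $R = \{x \mid C_x \textnormal{ is a row}\}$ with its complement in $F(2^{\Delta_k})$. Then $\mu(R) = 1/2$, while $R \cap t^n \cdot R = \emptyset$ for all odd $n$. This contradicts (\ref{eq:mix}).
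\end{proof}

This completes the proof of Theorem \ref{th:main}.


\section{Measurable Chromatic Numbers}\label{sec:measure}


For a Borel graph $G$ on a Polish space, let $\chi_{BM}(G)$ be the least number of colors in a Baire measurable coloring. Let $\chi_M(G)$ be the supremum, over Borel probability measures $\nu$, of the least number of colors in a $\nu$-measurable coloring. Our groups also recover the strengthening of Theorem \ref{th:main} in \cite[Section 5]{W20}:

\begin{theorem}
Both $\chi_{BM}$ and $\chi_M$ take the value $k$ on $F(2^{\Gamma_k})$ and the value $k+1$ on $F(2^{\Delta_k})$.
\end{theorem}
\begin{proof}
Both invariants lie between $\chi$ and $\chi_B$, so it is enough to show that a $k$-coloring $c$ of $F(2^{\Delta_k})$ can be neither $\mu$-measurable nor Baire measurable. Define $R$ as in the proof of Theorem \ref{th:twisted}. It is a finite Boolean combination of translates of $c\inv(0)$. If $c$ is $\mu$-measurable then so is $R$, and we reach the same contradiction.

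If $c$ is Baire measurable, then $R$ has the Baire property. It is nonmeager because $R \cup t \cdot R = F(2^{\Delta_k})$, so it is comeager in some nonempty open $U \subset F(2^{\Delta_k})$. As $\mu(U) > 0$, (\ref{eq:mix}) gives an odd $n$ for which the open set $U \cap t^n \cdot U$ is nonempty. The disjoint sets $R$ and $t^n \cdot R$ are both comeager in it, contrary to the Baire category theorem.
\end{proof}


\section{Further Remarks}\label{sec:remarks}


In \cite[Section 4]{W20} it is also shown that the two shift actions considered there have Borel isomorphic orbit equivalence relations. That argument needs only that the groups are virtually infinite cyclic, so it applies to our pair without change.

The shorter proof comes at the cost of larger examples. Our generating sets have $k(k-1)^2+2$ elements, whereas those in \cite{W20} grow linearly with $k$. Also, both of our groups have torsion, whereas one of the families in \cite{W20} has $\Z$ as the underlying group of $\Gamma_k$. In particular, our construction does not bear on the question raised there of whether both groups can be torsion free.


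\end{document}
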